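\documentclass[11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vL}{\varLambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\exend}{\hfill $\Diamond$}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title[A scalar relation for binary inflations]{A scalar
renormalisation relation for the diffraction of a family of
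binary inflations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baake, Grimm and Ma\~{n}ibo determined the type of the diffraction
  measure for the inflation tilings defined by $0 \mapsto 01^m$,
  $1 \mapsto 0$. A short proof of their theorem is given. Because the
  tiles fit together without gaps, the diffraction measure of the
  points of type $0$ satisfies a scalar functional equation. Its
  logarithm rules out an absolutely continuous component for all $m$
  at once, and the same equation settles the pure point cases. No
  matrix cocycles, Lyapunov exponents or numerical estimates are used.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

The spectral type of an inflation tiling is usually hard to determine
when its multiplier is not a Pisot--Vijayaraghavan (PV) number. For
the rule $0 \mapsto 0111$, $1 \mapsto 0$, absolutely continuous
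diffraction was excluded by Baake, Frank, Grimm and Robinson
\cite{BFGR}. Baake, Grimm and Ma\~{n}ibo \cite{BGM} then obtained the
following classification, of which we give a new proof. The notions
involved are recalled in Section~\ref{sec:setting}.

\begin{theorem}[{\cite[Thm.~1.1]{BGM}}]\label{thm:main}
  Let\/ $m\in\NN$, and realise the rule\/ $0 \mapsto 01^m$,
  $1 \mapsto 0$ by two intervals of natural length. Give their left
  endpoints complex weights\/ $u = (u_0, u_1)$ with\/ $u_0 u_1 \ne 0$,
  and let\/ $\widehat{\gamma_u}$ be the diffraction measure of the
  resulting Delone dynamical system.
\begin{enumerate}\itemsep=2pt
\item If\/ $m=1$, which gives the Fibonacci chain, both\/
  $\widehat{\gamma_u}$ and the dynamical spectrum are pure point.
\item If\/ $m = \ell(\ell+1)$ with\/ $\ell\in\NN$, the multiplier is
  an integer, and both\/ $\widehat{\gamma_u}$ and the dynamical
  spectrum are pure point.
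\item For every other\/ $m$, the multiplier is not a PV number, and\/
  $\widehat{\gamma_u}$ is the sum of a multiple of\/ $\delta_0$ and a
  non-zero singular continuous measure.
\end{enumerate}
\end{theorem}

The main difficulty is the singularity in case (3). In \cite{BGM}, it
is reduced to a bound on a Lyapunov exponent of a matrix cocycle, and
this bound is checked numerically for small $m$. The shortest argument
that we know of is due to Rajabzadeh and Safaee \cite{RS} and to
Solomyak \cite{Sol25}. It combines an invariant section of the cocycle
with Oseledec's theorem and the Mahler measure of the determinant to
show that the exponents vanish. This removes the numerics. One still
needs a theorem that leads from exponents to singularity, such as
\cite[Thm.~3.28]{BGaM}, or \cite[Thm.~2.4]{BS} in the symbolic
setting. The other claims of Theorem~\ref{thm:main} rest on three
further results, namely the eigenvalue criterion of \cite{Sol97}, the
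pure point spectrum of the Fibonacci chain \cite{TAO}, and Dekking's
coincidence theorem \cite{Dek}.

The proof below needs none of these theorems. It does use the
telescoping identity behind the invariant section, see
\cite[Lemma~3.1]{RS} and \cite[Prop.~3.1]{Sol25}, which is also an
instance of the fundamental formula of Fox calculus \cite{Fox}. The
new step is to apply this identity to the diffraction measures
themselves. For the diffraction measure $\mu_0$ of the points of type
$0$, and with $\lambda$ the multiplier, this gives
\[
   \lambda^2 \sin^2 (\pi \lambda k) \dd \mu_0 (k) \, = \,
   \sin^2 (\pi m k) \dd \mu_0 (\lambda k) .
\]
The logarithms of the two trigonometric factors have the same mean. A
non-zero density would therefore have to grow exponentially along the
sequence $(\lambda^n k)$, which is incompatible with translation
boundedness. The idea of playing growth against translation
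boundedness is taken from \cite{BFGR,BGM}. From the literature, we
only use the basic properties of diffraction measures and the
equivalence of pure point diffraction and pure point dynamical
spectrum, as stated in Section~\ref{sec:diffraction}.

After fixing the setting in Section~\ref{sec:setting}, we derive the
scalar relation in Section~\ref{sec:reno}. In
Section~\ref{sec:analysis}, we first prove singularity for the entire
family, and then go through the three cases.

\section{Setting and preliminaries}\label{sec:setting}

Fix $m\in\NN$, write $\varrho$ for the primitive substitution
$0 \mapsto 01^m$, $1 \mapsto 0$, and let $\lambda > 1$ be the positive
root of
\[
    \lambda^2 \, = \, \lambda + m .
\]
The other root is $1-\lambda$. Tiles of types $0$ and $1$ are
intervals of lengths $\lambda$ and $1$, and the position of a tile is
its left endpoint. The inflation replaces a tile of either type at $x$
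by a tile of type $0$ at $\lambda x$. If the original tile has type
$0$, it also adds tiles of type $1$ at $\lambda x + \lambda + j$ for
$0 \leqslant j < m$.

The hull $\YY$ consists of the tilings of $\RR$ all of whose finite
words occur in some $\varrho^n (1)$. We identify a tiling with its set
$\vL = \vL^{(0)} \,\dot{\cup}\, \vL^{(1)}$ of tile positions, split
according to type. By primitivity, the translation action on $\YY$ is
strictly ergodic, so every patch has a positive frequency that exists
uniformly; see \cite{Q,TAO}. Throughout, we use the abbreviation
\[
    s(k) \, := \, \sin^2 (\pi k) .
\]

\subsection{The inflation multiplier}

As an algebraic integer, $\lambda$ is either an integer or irrational.
Since $m = \lambda (\lambda - 1)$, we have the following.

\begin{fact}\label{fact:mult}
  The multiplier is an integer precisely when\/ $m = \ell (\ell+1)$
  with\/ $\ell\in\NN$, and then\/ $\lambda = \ell+1$. In case\/
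  \textup{(3)} of Theorem~$\ref{thm:main}$, where\/ $m\geqslant 3$, it
  is irrational with conjugate\/ $1 - \lambda < -1$, hence not a PV
  number.  \qed
\end{fact}

The only arithmetic that we need is the quadratic case of a classic
argument of Pisot.

\begin{lemma}\label{lem:K}
  The set\/ $K := \{ k \in \RR : \lim_{n\to\infty} s(\lambda^n k) = 0\}$
  is countable. In case\/ \textup{(3)} of Theorem~$\ref{thm:main}$,
  one has\/ $K = \{ 0 \}$.
\end{lemma}

\begin{proof}
  For $k \in K$, write $\lambda^n k = N_n + \varepsilon_n$ with
  $N_n \in \ZZ$ and $\varepsilon_n \to 0$. The numbers
  $\varepsilon_{n+2} - \varepsilon_{n+1} - m \varepsilon_n$ are
  integers and tend to $0$, so they eventually vanish. For large $n$,
  we thus have $\varepsilon_n = \alpha \lambda^n + \beta (1-\lambda)^n$,
  where $\varepsilon_n \to 0$ forces $\alpha = 0$. Then,
  $\varepsilon_{n+1} = (1-\lambda) \varepsilon_n$, which means
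  $(2 \lambda - 1) \lambda^n k = N_{n+1} + (\lambda - 1) N_n$. This
  shows $K \subseteq \QQ (\lambda)$.

  In case (3), we have $\lvert 1 - \lambda \rvert > 1$, hence also
  $\beta = 0$. So, $\lambda^n k$ and $\lambda^{n+1} k$ are both
  integers for large $n$, and the irrationality of $\lambda$ gives
  $k=0$.
\end{proof}

\subsection{Autocorrelation and diffraction}\label{sec:diffraction}

We recall the standard notions from \cite{Hof} and
\cite[Chs.~8 and 9]{TAO}. Given any $u\in\CC^2$ and $\vL \in \YY$, put
$\omega = \sum_{i} \sum_{x \in \vL^{(i)}} u_i \, \delta_x$. The
\emph{autocorrelation} is the vague limit
\begin{equation}\label{eq:auto}
   \gamma_u \, = \lim_{\lvert J \rvert \to \infty}
   \frac{\omega|_J * \widetilde{\omega|_J}}{\lvert J \rvert} ,
\end{equation}
where $J$ runs through bounded intervals, $\lvert . \rvert$ is
Lebesgue measure, and the tilde stands for reflection combined with
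complex conjugation. Since patch frequencies exist uniformly, the
limit exists and depends neither on $\vL$ nor on the location of the
intervals. Its Fourier transform $\widehat{\gamma_u}$ is the
\emph{diffraction measure}. As the transform of a positive definite
measure, it is positive and translation bounded \cite[Prop.~4.9]{BF}.

Let $\mu_0$ and $\mu_1$ be the diffraction measures for $u = (1,0)$
and $u = (0,1)$. By translation boundedness, there is a constant $C$
such that
\begin{equation}\label{eq:tb}
   \mu_i (\{ k \}) \, \leqslant \, C
   \quad \text{and} \quad
   \mu_i ([-R,R]) \, \leqslant \, C R
\end{equation}
for $i \in \{0,1\}$, $k\in\RR$ and $R \geqslant 1$. For the claims on
the dynamical spectrum, we use the following instance of
\cite[Thm.~3.2]{LMS}, a theorem that holds for all multi-component
Delone sets with finite local complexity and uniform patch
frequencies.

\begin{fact}\label{fact:LMS}
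  The system\/ $(\YY,\RR)$ has pure point dynamical spectrum if and
  only if\/ $\mu_0$ and\/ $\mu_1$ are pure point measures.  \qed
\end{fact}

\section{Exponential sums and renormalisation}\label{sec:reno}

Lay out the word $\varrho^n (1)$ as a patch that fills
$[0,\lambda^n]$. Let $F_n (k)$ and $G_n (k)$ be the sums of
$\ee^{-2\pi\ii kx}$ over the positions $x$ of its tiles of type $0$
and of type $1$, respectively. Since translates of these patches occur
in $\vL$, we may use them in Eq.~\eqref{eq:auto}. Taking Fourier
transforms, we obtain the vague limit
\begin{equation}\label{eq:limit}
   \widehat{\gamma_u} \, = \lim_{n\to\infty} \lambda^{-n} \,
   \bigl| u_0 F_n (k) + u_1 G_n (k) \bigr|^2 \dd k .
\end{equation}
Indeed, the approximants in Eq.~\eqref{eq:auto} are uniformly
translation bounded, so they and their transforms converge as tempered
distributions. For positive measures, this implies vague convergence.

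The inflation rule gives the usual recursions, compare \cite{BT},
\begin{equation}\label{eq:rec}
   F_{n+1} (k) \, = \, F_n (\lambda k) + G_n (\lambda k)
   \quad \text{and} \quad
   G_{n+1} (k) \, = \, p(k) \, F_n (\lambda k) ,
\end{equation}
where $p(k) = \sum_{j=0}^{m-1} \ee^{-2\pi\ii k (\lambda + j)}$
satisfies $\lvert p \rvert \leqslant m$ and
$s(k) \lvert p(k) \rvert^2 = s(mk)$. Moreover, each tile ends where
the next one begins. The sum of $\ee^{-2\pi\ii kx} - \ee^{-2\pi\ii ky}$
over all tiles $[x,y]$ of the patch therefore telescopes, and we get
\begin{equation}\label{eq:tele}
   \bigl( 1 - \ee^{-2\pi\ii \lambda k} \bigr) F_n (k) +
   \bigl( 1 - \ee^{-2\pi\ii k} \bigr) G_n (k)
   \, = \, 1 - \ee^{-2\pi\ii \lambda^n k} .
\end{equation}
This is the identity from \cite{RS,Sol25}. Its right-hand side is
bounded, so it disappears under the normalisation of
Eq.~\eqref{eq:limit}.

For a measure $\mu$ on $\RR$, define the rescaled measure $D\mu$ by
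\[
    (D \mu) (E) \, := \, \lambda^{-2} \mu (\lambda E) .
\]
The map $D$ respects the decomposition into pure point, singular
continuous and absolutely continuous parts, and it sends a density
$h(k)$ to $\lambda^{-1} h(\lambda k)$. We write $f(k)\, \mu$ for the
measure with density $f$ relative to $\mu$.

\begin{prop}\label{prop:reno}
  The measure\/ $\mu_0$ satisfies the scalar relation
\begin{equation}\label{eq:scalar}
    s(\lambda k) \, \mu_0 \, = \, s(mk) \, D \mu_0 .
\end{equation}
  Furthermore, one has
\begin{equation}\label{eq:mu1}
    \mu_1 \, = \, \lvert p(k) \rvert^2 \, D \mu_0
\end{equation}
  and, for every\/ $k\in\RR$,
\begin{equation}\label{eq:triangle}
    \lambda \sqrt{\mu_0 (\{ k \})} \, \leqslant \,
    \sqrt{\mu_0 (\{ \lambda k \})} + \sqrt{\mu_1 (\{ \lambda k \})} .
\end{equation}
\end{prop}

\begin{proof}
  Fix a continuous function $\varphi \geqslant 0$ of compact support,
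  and define seminorms by
  $\| f \|_n^2 = \lambda^{-n} \int \varphi \, \lvert f \rvert^2 \dd k$.
  For continuous $f$, Eq.~\eqref{eq:limit} and a change of variables
  give
\[
   \| f F_n \|_n^2 \, \longrightarrow
   \int \varphi \, \lvert f \rvert^2 \dd \mu_0
   \quad \text{and} \quad
   \| f F_n (\lambda \,\cdot\,) \|_{n+1}^2 \, \longrightarrow
   \int \varphi \, \lvert f \rvert^2 \dd (D \mu_0) ,
\]
  and likewise for $G_n$ and $\mu_1$. As $\varphi$ is arbitrary, the
  second recursion in Eq.~\eqref{eq:rec} yields Eq.~\eqref{eq:mu1}.

  By Eq.~\eqref{eq:tele}, the numbers $\| \sin (\pi \lambda k) F_n \|_n$
  and $\| \sin (\pi k) G_n \|_n$ differ by at most $\| 1 \|_n$, which
  tends to $0$. Hence, $s(\lambda k) \, \mu_0 = s(k) \, \mu_1$.
  Inserting Eq.~\eqref{eq:mu1} gives Eq.~\eqref{eq:scalar}.

  Finally, the first recursion in Eq.~\eqref{eq:rec} and the triangle
  inequality imply
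\[
   \sqrt{\mu_0 (\varphi)} \, \leqslant \,
   \sqrt{(D\mu_0) (\varphi)} + \sqrt{(D\mu_1) (\varphi)} .
\]
  Letting $\varphi$ decrease to the characteristic function of
  $\{ k \}$, we arrive at Eq.~\eqref{eq:triangle}.
\end{proof}

\begin{remark}
  Eq.~\eqref{eq:scalar} has a simple geometric meaning. Its left-hand
  side is, up to a factor $4$, the diffraction of the signed endpoints
  of the runs of $0$s. These are also the endpoints of the runs of
  $1$s, which have length $m$ and are the images of the tiles of type
  $0$ under one inflation step, after removal of their first tile.
  This second description produces the right-hand side.  \exend
\end{remark}

Eq.~\eqref{eq:limit} implies
$\widehat{\gamma_u} \leqslant 2 \lvert u_0 \rvert^2 \mu_0 + 2 \lvert
u_1 \rvert^2 \mu_1$. Together with Eq.~\eqref{eq:mu1}, this reduces
our task to the study of $\mu_0$.

\begin{coro}\label{coro:reduce}
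  If\/ $\mu_0$ is singular, or pure point, or has no atoms in\/
  $\RR \setminus \{ 0 \}$, then\/ $\mu_1$ and all\/
  $\widehat{\gamma_u}$ with\/ $u \in \CC^2$ have the same property.
  \qed
\end{coro}

\section{Analysis via the scalar relation}\label{sec:analysis}

By the uniqueness of the Lebesgue decomposition, each of the three
parts of $\mu_0$ satisfies Eq.~\eqref{eq:scalar} on its own.

\subsection{Absolutely continuous part}

We begin with the central step, which requires no distinction of
cases.

\begin{prop}\label{prop:singular}
  For every\/ $m\in\NN$, the measure\/ $\mu_0$ is singular.
\end{prop}

\begin{proof}
  Let $h \geqslant 0$ be the density of the absolutely continuous part
  of $\mu_0$. By Eq.~\eqref{eq:scalar}, we have
  $\lambda \, s(\lambda k) \, h(k) = s(mk) \, h(\lambda k)$ almost
  everywhere, and thus
\begin{equation}\label{eq:product}
    h (\lambda^n k) \, = \, \lambda^n \, h(k) \prod_{j=0}^{n-1}
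    \frac{s(\lambda^{j+1} k)}{s(m \lambda^j k)}
\end{equation}
  for all $n\in\NN$ and a.e.\ $k\in\RR$. Suppose that $h$ does not
  vanish almost everywhere. Then, for some $R\geqslant 1$, there is a
  Borel set $E \subseteq [-R,R]$ with $\lvert E \rvert > 0$ on which
  $\log h$ is bounded.

  The function $g = \log s - \int_0^1 \log s(k) \dd k$ is
  $1$-periodic and locally square integrable, with mean $0$. The
  functions $k \mapsto g(tk)$ with $t \geqslant 1$ are therefore
  bounded in $L^2 ([-R,R])$, and their integrals over any fixed
  interval are $O(1/t)$. As step functions are dense, they converge
  weakly to $0$ as $t\to\infty$, which is Fej\'{e}r's lemma. In
  particular, $\int_E g(tk) \dd k \to 0$.

  Now, take logarithms in Eq.~\eqref{eq:product} and integrate over
  $E$. This gives
\[
\begin{split}
   \int_E \log h (\lambda^n k) \dd k \, & = \,
   n \lvert E \rvert \log \lambda + \int_E \log h(k) \dd k +
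   \sum_{j=0}^{n-1} \int_E
   \bigl( g(\lambda^{j+1} k) - g(m \lambda^j k) \bigr) \dd k \\
   & = \, n \lvert E \rvert \log \lambda + o(n) ,
\end{split}
\]
  which tends to infinity. However, $\log x \leqslant x$ and
  Eq.~\eqref{eq:tb} show that
\[
   \int_E \log h (\lambda^n k) \dd k \, \leqslant
   \int_{-R}^{R} h (\lambda^n k) \dd k \, \leqslant \,
   \lambda^{-n} \mu_0 \bigl( [-\lambda^n R, \lambda^n R] \bigr)
   \, \leqslant \, C R
\]
  for all $n$. This is a contradiction.
\end{proof}

\subsection{Bragg peaks in the non-PV cases}

The link between Bragg peaks and the set $K$ from Lemma~\ref{lem:K} is
well known; compare \cite{BT,Sol97}. Here, it follows from
Proposition~\ref{prop:reno} by monotonicity.

\begin{prop}\label{prop:atoms}
  If\/ $m\geqslant 2$, every atom of\/ $\mu_0$ lies in\/ $K$.
\end{prop}

\begin{proof}
  Fix $k \in \RR$, set $a_n = \sqrt{\mu_0 (\{ \lambda^n k \})}$ and
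  $b_n = \sqrt{\mu_1 (\{ \lambda^n k \})}$, and assume $a_0 > 0$. The
  sequence $y_n = \lambda a_n + b_n$ is bounded by Eq.~\eqref{eq:tb}.
  From Eq.~\eqref{eq:mu1}, we get
  $\lambda b_n = \lvert p(\lambda^n k) \rvert \, a_{n+1}$. With
  $\lambda = 1 + m/\lambda$, this leads to
\[
   y_{n+1} - y_n \, = \, \bigl( a_{n+1} + b_{n+1} - \lambda a_n \bigr)
   + \frac{m - \lvert p(\lambda^n k) \rvert}{\lambda} \, a_{n+1} .
\]
  Both terms on the right are non-negative, the first one by
  Eq.~\eqref{eq:triangle}. So, $(y_n)$ is non-decreasing and
  converges, and both terms tend to $0$.

  Since $a_{n+1} + b_{n+1} \geqslant y_{n+1}/\lambda \geqslant
  y_0/\lambda \geqslant a_0$, the first term gives
  $\liminf_{n} a_n \geqslant a_0/\lambda > 0$. The second term then
  gives $\lvert p(\lambda^n k) \rvert \to m$. Grouping the first two
  summands of $p$, we see that
  $\lvert p(t) \rvert \leqslant m - 2 + 2 \lvert \cos (\pi t) \rvert$.
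  Hence, $s(\lambda^n k) \to 0$.
\end{proof}

In case (3), we have $K = \{ 0 \}$. By Propositions~\ref{prop:singular}
and \ref{prop:atoms} and Corollary~\ref{coro:reduce}, the measure
$\widehat{\gamma_u}$ is thus the sum of a multiple of $\delta_0$ and a
singular continuous measure. If the latter were zero, $\gamma_u$ would
be a multiple of Lebesgue measure, whereas
$\gamma_u (\{ 0 \}) = \sum_i \lvert u_i \rvert^2 \dens (\vL^{(i)}) > 0$.
In view of Fact~\ref{fact:mult}, this proves
Theorem~\ref{thm:main}(3).

\subsection{The Fibonacci chain}

For the two remaining cases, let $\sigma$ be the continuous part of
$\mu_0$. Neither $\sigma$ nor $D\sigma$ gives mass to countable sets,
so we may divide by the trigonometric factors in the relation
$s(\lambda k) \, \sigma = s(mk) \, D\sigma$.

\begin{prop}\label{prop:fibo}
  If\/ $m=1$, the measure\/ $\mu_0$ is pure point.
\end{prop}

\begin{proof}
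  Here, $D \sigma = \frac{s(\lambda k)}{s(k)} \, \sigma$, and
  iteration gives
  $D^n \sigma = \frac{s(\lambda^n k)}{s(k)} \, \sigma \geqslant
  s(\lambda^n k) \, \sigma$. For $R \geqslant 1$, Eq.~\eqref{eq:tb}
  then implies
\[
   \int_{[-R,R]} \, \sum_{n\geqslant 0} s(\lambda^n k) \dd \sigma (k)
   \, \leqslant \sum_{n\geqslant 0} \lambda^{-2n}
   \sigma \bigl( [-\lambda^n R, \lambda^n R] \bigr)
   \, \leqslant \, C R \sum_{n\geqslant 0} \lambda^{-n}
   \, < \, \infty .
\]
  Thus, $\sigma$-almost every $k$ lies in $K$. Since $K$ is countable
  and $\sigma$ is continuous, $\sigma = 0$.
\end{proof}

\subsection{Integer multipliers}

In this case, it suffices to compute the mass of one period.

\begin{prop}\label{prop:integer}
  If\/ $m = \ell (\ell+1)$ with\/ $\ell\in\NN$, the measure\/ $\mu_0$
  is pure point.
\end{prop}

\begin{proof}
  We have $\lambda = \ell + 1$ and $m = \ell \lambda$. Both tile
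  lengths are integers, so the functions $F_n$ are $1$-periodic, and
  so are $\mu_0$ and $\sigma$. Our relation reads
\[
   \sigma \, = \, q (\lambda k) \, D \sigma
   \quad \text{with} \quad
   q(t) \, = \, \frac{s(\ell t)}{s(t)} \, =
   \sum_{\lvert j \rvert < \ell} \bigl( \ell - \lvert j \rvert \bigr)
   \, \ee^{2\pi\ii jt} .
\]
  Both $q(\lambda k)$ and $D\sigma$ have period $1/\lambda$, hence so
  does $\sigma$. It follows that
  $\int_{[0,1)} \ee^{2\pi\ii jt} \dd\sigma (t) = 0$ for all integers
  $j$ with $0 < \lvert j \rvert < \lambda$. Consequently,
\[
   \sigma \bigl( [0,1) \bigr) \, = \,
   \frac{1}{\lambda^2} \int_{[0,\lambda)} q \dd \sigma \, = \,
   \frac{1}{\lambda} \int_{[0,1)} q \dd \sigma \, = \,
   \frac{\ell}{\ell+1} \, \sigma \bigl( [0,1) \bigr) .
\]
  As this mass is finite, it must vanish, and $\sigma = 0$.
\end{proof}

By Propositions~\ref{prop:fibo} and \ref{prop:integer} and
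Corollary~\ref{coro:reduce}, the measures $\mu_0$, $\mu_1$ and
$\widehat{\gamma_u}$ are pure point in cases (1) and (2).
Fact~\ref{fact:LMS} transfers this to the dynamical spectrum, which
completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BFGR}
M.~Baake, N.P.~Frank, U.~Grimm and E.A.~Robinson, Jr.,
Geometric properties of a binary non-Pisot inflation and absence of
absolutely continuous diffraction,
\textit{Studia Math.} \textbf{247} (2019) 109--154;
arXiv:1706.03976.

\bibitem{BGaM}
M.~Baake, F.~G\"{a}hler and N.~Ma\~{n}ibo,
Renormalisation of pair correlation measures for primitive inflation
rules and absence of absolutely continuous diffraction,
\textit{Commun. Math. Phys.} \textbf{370} (2019) 591--635;
arXiv:1805.09650.

\bibitem{TAO}
M.~Baake and U.~Grimm,
\textit{Aperiodic Order. Vol.~1: A Mathematical Invitation},
Cambridge University Press, Cambridge (2013).

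\bibitem{BGM}
M.~Baake, U.~Grimm and N.~Ma\~{n}ibo,
Spectral analysis of a family of binary inflation rules,
\textit{Lett. Math. Phys.} \textbf{108} (2018) 1783--1805;
arXiv:1709.09083.

\bibitem{BF}
C.~Berg and G.~Forst,
\textit{Potential Theory on Locally Compact Abelian Groups},
Springer, Berlin (1975).

\bibitem{BT}
E.~Bombieri and J.E.~Taylor,
Which distributions of matter diffract? An initial investigation,
\textit{J. Physique Colloques} \textbf{47} (C3) (1986) 19--28.

\bibitem{BS}
A.I.~Bufetov and B.~Solomyak,
On substitution automorphisms with pure singular spectrum,
arXiv:2003.11287.

\bibitem{Dek}
F.M.~Dekking,
The spectrum of dynamical systems arising from substitutions of
constant length,
\textit{Z. Wahrscheinlichkeitsth. verw. Geb.} \textbf{41} (1978)
221--239.

\bibitem{Fox}
R.H.~Fox,
Free differential calculus. I: Derivation in the free group ring,
\textit{Ann. Math.} \textbf{57} (1953) 547--560.

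\bibitem{Hof}
A.~Hof,
On diffraction by aperiodic structures,
\textit{Commun. Math. Phys.} \textbf{169} (1995) 25--43.

\bibitem{LMS}
J.-Y.~Lee, R.V.~Moody and B.~Solomyak,
Pure point dynamical and diffraction spectra,
\textit{Ann. Henri Poincar\'{e}} \textbf{3} (2002) 1003--1018.

\bibitem{Q}
M.~Queff\'{e}lec,
\textit{Substitution Dynamical Systems -- Spectral Analysis},
2nd ed., LNM 1294, Springer, Berlin (2010).

\bibitem{RS}
H.~Rajabzadeh and P.~Safaee,
Twisted cocycle for interval exchange transformations: Invariant
structures and Lyapunov spectrum,
arXiv:2501.16824.

\bibitem{Sol97}
B.~Solomyak,
Dynamics of self-similar tilings,
\textit{Ergodic Th. \& Dynam. Syst.} \textbf{17} (1997) 695--738.

\bibitem{Sol25}
B.~Solomyak,
On the Lyapunov spectrum of the twisted cocycle for substitutions,
arXiv:2502.14308.

\end{thebibliography}

\end{document}
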